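\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}

\title{Subhypergraph counts with undecidable and transcendental leading constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
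\maketitle

\begin{abstract}
Let $N_r(m,H)$ be the largest number of copies of an $r$-uniform hypergraph $H$ that can be formed with $m$ edges. Friedgut and Kahn~[Isr. J. Math., 1998] found its order of growth $m^{\rho^*(H)}$, and Kuang, Sun, Wang and Zeng~[arXiv, 2026] showed that $N_r(m,H)/m^{\rho^*(H)}$ tends to a limit $\lambda_r(H)$. The exponent is the value of a linear program. We prove that the constant cannot be determined in general. For every fixed $r\ge3$, no algorithm decides whether $\lambda_r(H)$ is at most, at least or equal to a given rational number, and no algorithm decides whether it is rational. The constant can also be transcendental: there is an $H$ with $\lambda_r(H)=a+b\pi$ for some rationals $a$ and $b>0$, and there are infinitely many algebraically independent values. These results come from a transfer theorem, which realizes the supremum of any rational polynomial in word densities, up to a rational affine map, as the constant of a single connected $r$-uniform hypergraph. The construction stores real numbers in the growth rates of vertex classes and compares them by means of a negligible number of edges.
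\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, an $r$-graph means a finite simple $r$-uniform hypergraph. Let $H$ be an $r$-graph with no isolated vertex. We write $N_r(m,H)$ for the largest number of copies of $H$, not necessarily induced, in an $r$-graph with $m$ edges. When $H$ is complete, this number is given by the Kruskal--Katona theorem.

The general problem goes back to Alon~\cite{Alon1981}, who found the order of magnitude of $N_2(m,H)$ for every graph $H$ and later conjectured that a leading constant exists~\cite{Alon1986}. Friedgut and Kahn~\cite{FK} found the order of magnitude for all $r$. Their exponent is the \emph{fractional edge-cover number} $\rho^*(H)$, the least total weight of a nonnegative weighting of $E(H)$ that puts weight at least one on the edges through each vertex. The existence of the constant was established recently.

\begin{theorem}[Kuang, Sun, Wang and Zeng~{\cite[Theorem~1.2]{KSWZ}}]\label{thm:limit}
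For every $r\ge2$ and every $r$-graph $H$ with no isolated vertex, the limit
\[
\lambda_r(H)=\lim_{m\to\infty}\frac{N_r(m,H)}{m^{\rho^*(H)}}
\]
exists and is positive.
\end{theorem}

What remains of the asymptotic problem is to determine $\lambda_r(H)$. In~\cite{KSWZ} it is expressed as a supremum over blow-ups of all finite $r$-graphs, and it is evaluated for paths and whenever $\rho^*(H)=|V(H)|/r$. These values are algebraic. One might hope that the constant, like the exponent, always comes from a finite optimization problem that can be read off from $H$. Our first main theorem shows that this fails in every uniformity $r\ge3$.

\begin{theorem}\label{thm:undecidable}
Fix $r\ge3$. For each of the following statements, there is no algorithm that decides, given a connected $r$-graph $H$ and a rational number $a$, whether the statement holds:
\begin{enumerate}[(i)]
\item $\lambda_r(H)\le a$;
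\item $\lambda_r(H)=a$;
\item $\lambda_r(H)\ge a$;
\item $\lambda_r(H)$ is rational;
\item $\lambda_r(H)$ is algebraic.
\end{enumerate}
\end{theorem}

Our second main theorem concerns the numbers that occur as leading constants.

\begin{theorem}\label{thm:values}
Fix $r\ge3$. Let $\xi$ be $\pi$, $\log2$, a real algebraic number, or $\tanh(\sqrt p)/\sqrt p$ for a prime $p$. Then there are a connected $r$-graph $H$ and rationals $a$ and $b>0$ with $\lambda_r(H)=a+b\xi$. Moreover, there are connected $r$-graphs $H_1,H_2,\ldots$ whose constants $\lambda_r(H_i)$ are algebraically independent over $\mathbb Q$.
\end{theorem}

Both theorems follow from one transfer principle, which requires some definitions. Write $[k]=\{1,\ldots,k\}$. Let $\cM_k$ be the set of tuples $\mu=(\mu_1,\ldots,\mu_k)$ of probability measures on $\mathbb R$, each with bounded support and bounded density. The \emph{density} of a word $w=w_1\cdots w_n\in[k]^n$ in $\mu$ is
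\[
t(w,\mu)=\mathbb P(X_1<\cdots<X_n),
\]
where the $X_j$ are independent and $X_j$ has law $\mu_{w_j}$. A \emph{word polynomial} $f$ is a polynomial in finitely many of the functions $t(w,\cdot)$, with rational coefficients of arbitrary signs. Put
\[
\opt(f)=\sup_{\mu\in\cM_k}f(\mu).
\]

\begin{theorem}\label{thm:transfer}
There is an algorithm that, given $r\ge3$ and a word polynomial $f$, produces a connected $r$-graph $H$ and rationals $a$ and $b>0$ such that
\[
\lambda_r(H)=a+b\cdot\opt(f).
\]
\end{theorem}

The proof passes through edge-colored graphs. A \emph{$q$-colored graph} $G=(G_1,\ldots,G_q)$ is a tuple of simple graphs on a common finite vertex set, so a pair may carry several colors. Let $e(G)=\sum_ce(G_c)$. For $q$-colored graphs $F$ and $G$, let $M(G,F)$ count the injections $V(F)\to V(G)$ that map $E(F_c)$ into $E(G_c)$ for every $c$. With colors, undecidability already appears in uniformity two, and it holds for an inequality with no error term.

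\begin{corollary}\label{cor:colored}
There is no algorithm that decides, given a $q$-colored graph $F$ on $2n$ vertices and a rational number $a$, whether $M(G,F)\le a\,e(G)^n$ for every $q$-colored graph $G$. Here $q$ and $n$ are part of the input.
\end{corollary}

Several extremal problems on a given number of vertices are known to be undecidable. Hatami and Norine~\cite{HN} proved this for linear inequalities between homomorphism densities. Their result has analogues for weighted graphs~\cite{BRW} and for tournaments~\cite{CLMW}. The closest result to ours is due to Li and Liu~\cite{LL}, who showed that one cannot decide whether the Tur\'an density of a single $3$-graph equals a given rational. Their paper also describes earlier work of Li, Liu and Liu on undecidable and transcendental Tur\'an densities of finite families. All these reductions use negative coefficients or forbidden subgraphs to penalize unwanted edges. Neither is available here. We count one hypergraph in an unrestricted host, and adding an edge never destroys a copy. Sharp constants for a given number of edges are known in special cases. For instance, Chao and Yu~\cite{CY} determined the constant for rainbow triangles in graphs with one color per edge, and Zeng~\cite{Zeng} determined it for homomorphism densities in sparse graphons.

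Our substitute for negation is a comparison of growth rates. A complete bipartite graph with classes of sizes $m^{1/2+x}$ and $m^{1/2-x}$ has $m$ edges for every $x\in(-1/2,1/2)$. Two classes with parameters $x$ and $x'$ can be completely joined using $o(m)$ edges precisely when $x+x'<0$. Thus a suitable colored graph counts the solutions of a system of such inequalities, with the distribution of the parameters chosen by the host. An ordering lemma shows that no other host does better. We then design one system whose number of solutions is a prescribed signed combination of word densities plus a known term. Finally, we replace the colors by the links of distinguished vertices. Each step preserves the leading constant exactly, up to a rational affine map.

Word densities were studied by H\`an, Kiwi and Pavez-Sign\'e~\cite{HKP}, and we use their device of forcing a relation between distribution functions through the integral of a square. Kenyon~\cite{Kenyon} studied their extremal values and found the number $e$ in the maximum density of the word $1010$. Seki~\cite{Seki} proved an undecidability theorem for subword counts in finite words. Bellec and Fritz~\cite{BF} considered the related problem of maximizing the probability of a strict linear inequality between independent identically distributed variables. The facts about $\opt(f)$ that we need are proved directly.

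\paragraph{Organization}
Section~\ref{sec:preliminaries} collects elementary properties of word densities and introduces order systems. Section~\ref{sec:transfer} contains the three reductions that prove Theorem~\ref{thm:transfer}. In Section~\ref{sec:applications} we construct the word polynomials needed for Theorems~\ref{thm:undecidable} and~\ref{thm:values} and Corollary~\ref{cor:colored}. Section~\ref{sec:concluding} discusses finite templates and the uncolored graph case, which our results leave open.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Word Densities}

For $\mu\in\cM_k$, the distribution functions $\gamma_c(s)=\mu_c((-\infty,s])$ are nondecreasing and Lipschitz. With $X_j$ as in the definition of $t(w,\mu)$, let
\[
t_s(w,\mu)=\mathbb P(X_1<\cdots<X_n<s),
\]
and let $t_s(w,\mu)=1$ for the empty word. A \emph{running statistic} is a rational linear combination of the functions $(s,\mu)\mapsto t_s(w,\mu)$. Its value at $s=\infty$ is a word polynomial.

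\begin{lemma}\label{lem:calculus}
The following statements hold, and all the expressions in them can be computed.
\begin{enumerate}[(i)]
\item The running statistics form a ring that contains every $\gamma_c$ and is closed under the operations $g\mapsto\int_{-\infty}^sg\,d\gamma_c$.
\item For every word polynomial $f$ there is an integer $d\ge1$ such that $f$ is a rational linear combination of densities of words containing each letter exactly $d$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Ties have probability zero, so $t_s(v,\mu)t_s(w,\mu)$ is the sum of $t_s(u,\mu)$ over all interleavings $u$ of $v$ and $w$, counted with multiplicity. This is the shuffle identity~\cite{Ree}. Also $\gamma_c(s)=t_s(c,\mu)$ and $\int_{-\infty}^st_x(w,\mu)\,d\gamma_c(x)=t_s(wc,\mu)$. This proves (i).

For (ii), use the shuffle identity to write $f$ as a linear combination of densities. Choose $d\ge1$ such that no letter occurs more than $d$ times in any of these words. Multiply each term by $t(c,\mu)=1$ once for every missing occurrence of each letter $c$, and expand again.
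\end{proof}

We only need to realize measures of a simple form.

\begin{lemma}\label{lem:approximation}
The value of $\opt(f)$ is unchanged if each $\mu_c$ is required to be uniform on a finite union of bounded intervals, with all $k$ unions having the same total length.
\end{lemma}

\begin{proof}
Given $\mu$ and $N$, choose points $s_{c,i}$ with $\gamma_c(s_{c,i})=i/(N+1)$ for $i\in[N]$. Surround them by intervals of a common length less than $1/N$, small enough that the intervals belonging to any one letter are disjoint. As $N\to\infty$, the uniform measure on the intervals of the letter $c$ converges weakly to $\mu_c$. The boundary of $\{x_1<\cdots<x_n\}$ is null for every product of the $\mu_c$, so every word density converges.
\end{proof}

Note also that $t(12,\mu)$ takes every value $h\in[0,1]$. Indeed, let $\mu_1$ be uniform on $[0,1]$, and let $\mu_2$ spread mass $h$ uniformly on $[1,2]$ and mass $1-h$ uniformly on $[-1,0]$.

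\subsection{Order Systems}

The following objects lie between word polynomials and colored graphs.

\begin{definition}\label{def:order-system}
An order system $Q$ with palette $[q]$ consists of variables $X_v$ indexed by a finite nonempty set $V$, a nonempty list $\sigma(v)\subseteq[q]$ for each $v\in V$, and finitely many inequalities. Each inequality is either unary, of the form $X_u<0$, or binary, of the form
\[
\epsilon X_u+\epsilon'X_v<0\qquad(u\ne v,\quad\epsilon,\epsilon'\in\{+1,-1\}).
\]
Let $\cA=(A_1,\ldots,A_q)$ be a tuple of subsets of $(0,\infty)$. A solution of $Q$ over $\cA$ is a vector $X\in\mathbb R^V$ that satisfies all the inequalities and has $|X_v|\in A_c$ whenever $c\in\sigma(v)$.
\end{definition}

We call $\cA$ a \emph{configuration} if every $A_c$ is a finite union of bounded intervals. In that case $|A_c|$ denotes Lebesgue measure, $\|\cA\|=\sum_c|A_c|$, and $\vol(Q,\cA)$ is the Lebesgue measure of the set of solutions. Define
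\[
\Omega(Q)=\sup\{\vol(Q,\cA):\|\cA\|\le1\}.
\]

Whether an inequality holds depends only on the signs of its variables and on the relative order of their absolute values. Hence translating all the $A_c$ to the right by the same amount preserves the volume. Dilating them shows that $\vol(Q,\cA)\le\Omega(Q)\|\cA\|^{|V|}$ for every configuration. For a fixed $\cA$, the volume of a disjoint union of systems is the product of their volumes.

There is an equivalent discrete description. For a tuple $\cI=(I_1,\ldots,I_q)$ of finite sets of positive integers, let $\|\cI\|$ be the sum of their cardinalities, and let $Z(Q,\cI)$ be the number of solutions over $\cI$.

\begin{lemma}\label{lem:discrete}
Let $Q$ have $n$ variables and palette $[q]$, and suppose that $\Omega(Q)>0$. Then
\[
\Omega(Q)=\sup_{\|\cI\|>0}\frac{Z(Q,\cI)}{\|\cI\|^n}\ge(qn)^{-n}.
\]
\end{lemma}

\begin{proof}
Given $\cI$, let $A_c=\bigcup_{x\in I_c}(x-\frac12,x+\frac12)$. An integer solution satisfies each inequality with slack at least $1$, so the open unit cube centered at it consists of solutions over $\cA$. Thus $Z(Q,\cI)\le\Omega(Q)\|\cI\|^n$.

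Conversely, given a configuration with $\|\cA\|\le1$, let $I_c=\mathbb Z\cap sA_c$ and let $s\to\infty$. The set of solutions over $\cA$ is a finite union of bounded convex sets. Hence $Z(Q,\cI)=(\vol(Q,\cA)+o(1))s^n$, while $\|\cI\|\le s+O(1)$. This proves the equality.

The inequalities define a nonempty open cone, which contains a vector $X$ with nonzero integer coordinates. Taking every $I_c$ to be $\{|X_v|:v\in V\}$ gives the lower bound.
\end{proof}

Unary inequalities can be removed at the cost of one variable.

\begin{lemma}\label{lem:unary}
From an order system $Q$ with $n$ variables one can construct an order system $Q'$ with only binary inequalities such that $\Omega(Q')=2n^n(n+1)^{-n-1}\Omega(Q)$.
\end{lemma}

\begin{proof}
Add a color $q+1$ and a variable $Y$ with list $\{q+1\}$. Replace each inequality $X_u<0$ by $X_u+Y<0$ and $X_u-Y<0$, which together say that $X_u<-|Y|$. If $\cA'$ is obtained by appending $A_{q+1}$ to $\cA$, then
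\[
\vol(Q',\cA')\le2|A_{q+1}|\vol(Q,\cA).
\]
Equality holds when $A_{q+1}$ lies to the left of the other sets, which we can arrange by translating $\cA$. Therefore $\Omega(Q')=\max_{0\le y\le1}2y(1-y)^n\Omega(Q)$.
\end{proof}

\section{The Transfer Theorem}\label{sec:transfer}

\subsection{From Word Polynomials to Order Systems}

Fix a word polynomial $f$ on $k$ letters. Adding an integer to $f$, we assume in this subsection that $f\ge0$. Take $d$ from Lemma~\ref{lem:calculus}(ii), and put
\[
n=(k+1)d,\qquad p=4kn.
\]
We use the palette $[p+1]$ and the following variables. A \emph{letter variable of type $0$} has list $[p]$. A \emph{letter variable of type $c\in[k]$} has list $\{c\}$. A \emph{selector} has list $\{p+1\}$. For a configuration $\cA$, define
\[
W=A_1\cap\cdots\cap A_p,\qquad L_c=A_c\setminus W\quad(c\in[k]),\qquad S=A_{p+1}.
\]
The absolute value of a selector ranges over $S$. That of a letter variable of type $c$ ranges over $B_c$, where $B_0=W$ and $B_c=W\cup L_c$ for $c\in[k]$. Thus the points of $W$ can stand for any letter. Put
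\[
x_0=p|W|,\qquad x_c=|L_c|\quad(c\in[k]),\qquad x=x_0+\cdots+x_k,\qquad y=|S|.
\]
Then $x+y\le\|\cA\|$. Conversely, any finite unions of bounded intervals $W,L_1,\ldots,L_k,S\subseteq(0,\infty)$ with each $L_c$ disjoint from $W$ arise from a configuration with $\|\cA\|=x+y$. To see this, take $A_c=W\cup L_c$ for $c\le k$ and $A_c=W$ for $k<c\le p$.

Call $\cA$ \emph{layered} if the sets $\bigcup_cL_c$, $S$ and $W$ lie in three disjoint intervals, in this order from left to right. We associate with $\cA$ the tuple $\mu\in\cM_k$ in which $\mu_c$ is uniform on $-L_c$; when $x_c=0$, choose $\mu_c$ arbitrarily. For $w\in\{0,1,\ldots,k\}^n$, let
\[
J(w)=\int_{s_1>\cdots>s_n}\ \prod_{j=1}^n\mathbf 1_{B_{w_j}}(s_j)\,ds .
\]
In particular, the word $0^n$ has $J(0^n)=|W|^n/n!$. Our first step removes the negative coefficients of $f$.

\begin{lemma}\label{lem:positive}
One can compute a rational $\eta>0$ and a nonempty list of words $w^1,\ldots,w^T\in\{0,\ldots,k\}^n$, with repetitions allowed, such that every layered configuration satisfies
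\[
J(0^n)+\frac1T\sum_{i=1}^TJ(w^i)=\frac2{p^n}\left(\frac{x^n}{n!}+\eta\,(x_0x_1\cdots x_k)^df(\mu)\right).
\]
\end{lemma}

\begin{proof}
Let $v\in[k]^{kd}$ contain each letter $d$ times. Since $W$ lies to the right of every $L_c$, we have
\[
\frac{|W|^d}{d!}(x_1\cdots x_k)^d\,t(v,\mu)=\int_{s_1>\cdots>s_n}\ \prod_{j=1}^d\mathbf 1_W(s_j)\prod_{j=1}^{kd}\mathbf 1_{L_{v_j}}(s_{d+j})\,ds .
\]
Substitute $\mathbf 1_{L_c}=\mathbf 1_{B_c}-\mathbf 1_{B_0}$. The right-hand side becomes an integer combination of the $J(w)$ whose coefficients sum to zero. By Lemma~\ref{lem:calculus}(ii), we can therefore compute rationals $b_w$, independent of the configuration, such that
\begin{equation}\label{eq:signed}
\sum_wb_wJ(w)=(x_0\cdots x_k)^df(\mu),\qquad\sum_wb_w=0.
\end{equation}

Let $z(w)$ be the number of zeros in $w$. The function $\varphi=(p-k)\mathbf 1_{B_0}+\sum_{c=1}^k\mathbf 1_{B_c}$ has integral $x$. Integrating $\prod_j\varphi(s_j)$ over $s_1>\cdots>s_n$ gives the first of the identities
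\begin{equation}\label{eq:total}
\sum_w(p-k)^{z(w)}J(w)=\frac{x^n}{n!},\qquad\sum_w(p-k)^{z(w)}=p^n,
\end{equation}
and the second is the binomial theorem.

Choose a rational $\eta>0$ with $\eta|b_w|\le1$ for every $w$, and put $a_w=(p-k)^{z(w)}+\eta b_w$. These numbers are nonnegative and sum to $p^n$. Moreover,
\[
a_{0^n}\ge p^n\Bigl(1-\frac1{4n}\Bigr)^n-1\ge\frac34p^n-1\ge\frac12p^n .
\]
Hence the numbers $2a_w/p^n$, with $1$ subtracted at $w=0^n$, form a rational probability vector. Choose the list so that each word occurs with this relative frequency. The lemma now follows from \eqref{eq:signed} and \eqref{eq:total}.
\end{proof}

Disjoint unions give products of volumes, whereas Lemma~\ref{lem:positive} requires a sum. We obtain the sum by giving each word a selector and allowing at most one selector to be positive.

We also use the following systems on two variables, a letter variable $X$ and a selector $Y$:
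\[
P_0:\ X<Y<0\quad(X\text{ of type }0),\qquad\qquad P_c:\ Y<X<0\quad(X\text{ of type }c\in[k]).
\]
On a layered configuration their volumes are $x_0y/p$ and $x_cy$, respectively. Call a layered configuration \emph{balanced} if $\|\cA\|=1$, $y=1/2$ and $x_0=\cdots=x_k=1/(2k+2)$.

\begin{lemma}\label{lem:selector}
One can compute rationals $\alpha,\beta>0$ and an order system $Q_0$, made of letter variables and at least one selector, such that
\[
\vol(Q_0,\cA)\le\alpha+\beta\opt(f)
\]
for every layered configuration with $\|\cA\|\le1$. The supremum of $\vol(Q_0,\cA)$ over balanced configurations equals $\alpha+\beta\opt(f)$.
\end{lemma}

\begin{proof}
For each $i\in[T]$, take a selector $Y_i$ and letter variables $X_{i,1},\ldots,X_{i,n}$ whose types spell $w^i$. Let $Q_{\mathrm{sel}}$ have the inequalities
\[
X_{i,1}<\cdots<X_{i,n}<0,\qquad X_{i,n}<Y_i,\qquad Y_i+Y_{i'}<0\quad(i\ne i').
\]
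Fix distinct values $|Y_1|,\ldots,|Y_T|\in S$. The inequality $Y_i+Y_{i'}<0$ says that the selector of larger absolute value is negative. Thus the selector of least absolute value may have either sign, and all the others are negative.

Suppose that $\cA$ is layered. If $Y_i<0$, then $X_{i,n}<Y_i$ holds exactly when all the $|X_{i,j}|$ lie in $W$, so the $i$th chain contributes the factor $J(0^n)$. If $Y_i>0$, this inequality is automatic and the chain contributes $J(w^i)$. Each selector has the least absolute value on a subset of $S^T$ of measure $y^T/T$. Consequently,
\[
\vol(Q_{\mathrm{sel}},\cA)=y^TJ(0^n)^{T-1}\left(J(0^n)+\frac1T\sum_{i=1}^TJ(w^i)\right).
\]

Let $Q_0$ be the disjoint union of $Q_{\mathrm{sel}}$, of $n(T-1)$ copies of each of $P_1,\ldots,P_k$, and of $(n-1)T$ copies of the system $Y<0$ on a single selector. Put
\[
D=T+kn(T-1)+(n-1)T=(k+1)n(T-1)+n
\]
and $\kappa=2p^{-n}(p^nn!)^{1-T}$. By Lemma~\ref{lem:positive},
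\[
\vol(Q_0,\cA)=\kappa\,y^D(x_0\cdots x_k)^{n(T-1)}\left(\frac{x^n}{n!}+\eta\,(x_0\cdots x_k)^df(\mu)\right).
\]
If $\|\cA\|\le1$, then $xy\le1/4$. Since $x_0\cdots x_k\le(x/(k+1))^{k+1}$ and $f\ge0$, we obtain
\[
\vol(Q_0,\cA)\le\frac{\kappa}{(4k+4)^D}\left(\frac{(k+1)^n}{n!}+\eta f(\mu)\right),
\]
with equality for balanced configurations. Define $\alpha$ and $\beta$ by writing the right-hand side as $\alpha+\beta f(\mu)$. Up to an increasing affine map of $\mathbb R$, which preserves word densities, every tuple in Lemma~\ref{lem:approximation} is associated with a balanced configuration. This proves the last assertion.
\end{proof}

It remains to deal with configurations that are not layered. Their possible gain in $Q_0$ is at most linear in the measure of the misordered pairs, and their loss in $P_0,\ldots,P_k$ is at least linear in the same quantity.

\begin{proposition}\label{prop:order}
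One can compute an order system $Q$ and rationals $a,b>0$ such that $\Omega(Q)=a+b\opt(f)$.
\end{proposition}

\begin{proof}
Let $\cA$ be any configuration with $\|\cA\|\le1$. Define
\[
\delta_0=|\{(u,s)\in W\times S:u<s\}|,\qquad\delta_c=|\{(l,s)\in L_c\times S:l>s\}|\quad(c\in[k]),
\]
and put $\delta=\delta_0+\cdots+\delta_k$. Then
\[
\vol(P_0,\cA)=|W|y-\delta_0,\qquad\vol(P_c,\cA)=x_cy-\delta_c+\delta_0 .
\]
Since $p-k\ge1$, it follows that
\[
p\vol(P_0,\cA)+\sum_{c=1}^k\vol(P_c,\cA)=xy-(p-k)\delta_0-\sum_{c=1}^k\delta_c\le\frac14-\delta .
\]
Let $Q_1$ be the disjoint union of $P_0,\ldots,P_k$, and put $V_1=p^{-1}(4k+4)^{-k-1}$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:loss}
\vol(Q_1,\cA)\le V_1(1-4\delta)^{k+1}\le V_1\exp(-\delta).
\end{equation}
For balanced configurations, $\vol(Q_1,\cA)=V_1$.

Suppose that $Q_0$ has $n_0$ variables and $\ell_0$ inequalities. Put $C=2^{n_0+1}\ell_0$ and $V_0=\alpha+\beta\opt(f)$. We claim that
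\begin{equation}\label{eq:gain}
\vol(Q_0,\cA)\le V_0+C\delta .
\end{equation}
Choose $\Theta$ so that every $A_c$ lies in $(0,\Theta)$. The sets $L_c$, $S+\Theta$ and $W+2\Theta$ define a layered configuration $\cA'$ with $\|\cA'\|=x+y\le1$. Given a solution over $\cA$, keep all signs, add $\Theta$ to the absolute value of each selector, and add $2\Theta$ to the absolute value of each letter variable whose absolute value lies in $W$. This map is injective and preserves measure. Its value is a solution over $\cA'$ unless it changes the order of the two absolute values in some binary inequality. Outside a null set, such a change can occur in only two ways.

First, the inequality may involve a selector and a letter variable of some type $c$, whose absolute values form a pair counted by $\delta_0$ or $\delta_c$. These pairs have measure at most $\delta$.

Second, it may involve two letter variables with absolute values $u\in W$ and $l\in L_c$, where $u<l$. There are at most two choices for the variable that plays the role of $l$, and this choice determines $c$. Consider in addition the absolute value $s$ of one fixed selector of $Q_0$. Since $u<l$, we have $u<s$ or $s<l$. Hence the triples $(u,l,s)$ have measure at most $\delta_0x_c+\delta_c|W|\le\delta$.

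In both cases every remaining absolute value lies in a set of measure at most $1$, and there are $2^{n_0}$ sign patterns. Thus the solutions that are lost have volume at most $C\delta$. The others have volume at most $\vol(Q_0,\cA')\le V_0$, which proves \eqref{eq:gain}.

Let $N=\lceil C/\alpha\rceil$, and let $Q$ be the disjoint union of $Q_0$ and $N$ copies of $Q_1$. Since $V_0\ge\alpha$, inequalities \eqref{eq:loss} and \eqref{eq:gain} give
\[
\vol(Q,\cA)\le V_0V_1^N(1+N\delta)\exp(-N\delta)\le V_0V_1^N .
\]
Balanced configurations approach this bound by Lemma~\ref{lem:selector}. Therefore $\Omega(Q)=V_1^N(\alpha+\beta\opt(f))$.
\end{proof}

\subsection{From Order Systems to Colored Graphs}

We now assign numbers to the oriented edges of an arbitrary host, in such a way that few pairs violate the rule described in the introduction. Let $E$ and $\Gamma$ be the edge sets of two graphs on a common finite vertex set. An \emph{arc} of $E$ is an ordered pair $(a,b)$ with $ab\in E$. Two arcs $(a,b)$ and $(a',b')$ are \emph{linked} if $aa'\in\Gamma$. The next lemma adapts the argument of Wilf~\cite{Wilf} that bounds the degeneracy of a graph by its spectral radius.

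\begin{lemma}\label{lem:ordering}
There is a bijection $\chi$ from the arcs of $E$ to $\{\pm1,\ldots,\pm|E|\}$, with $\chi(b,a)=-\chi(a,b)$, such that at most $4|\Gamma||E|$ ordered pairs $(\omega,\omega')$ of linked arcs satisfy $\chi(\omega)+\chi(\omega')\ge0$.
\end{lemma}

\begin{proof}
We first show that every nonempty $E'\subseteq E$ has an arc linked to at most $2|\Gamma|$ arcs of $E'$. Suppose not, and fix an arc $(a_0,b_0)$ of $E'$. Consider sequences $(a_1,b_1),\ldots,(a_j,b_j)$ of arcs of $E'$ in which each $(a_i,b_i)$ is linked to $(b_{i-1},a_{i-1})$. There are at least $(2|\Gamma|+1)^j$ such sequences. Each is determined by the $j$ arcs $(b_{i-1},a_i)$ of $\Gamma$ and the vertex $b_j$, so there are at most $(2|\Gamma|)^j\cdot2|E|$ of them. This is a contradiction for large $j$.

Start with $E'=E$. Choose an arc as above, give it the value $|E'|$, give its reverse the value $-|E'|$, and delete its edge from $E'$. Repeat until $E'$ is empty. Suppose that $\omega$ and $\omega'$ are linked and $\chi(\omega)+\chi(\omega')\ge0$. Exchanging them if necessary, we have $\chi(\omega)\ge|\chi(\omega')|$. Then $\omega$ was one of the $|E|$ chosen arcs, and $\omega'$ was an arc of $E'$ when $\omega$ was chosen. Hence there are at most $2\cdot|E|\cdot2|\Gamma|$ such ordered pairs.
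\end{proof}

The error in this lemma is linear in $|\Gamma|$. We can therefore cancel it exactly by making each edge of $\Gamma$ carry a large fixed number of colors. Write $M(m,F)$ for the maximum of $M(G,F)$ over colored graphs with $e(G)\le m$.

\begin{proposition}\label{prop:colored}
Let $Q$ be an order system with $n$ variables, only binary inequalities, and $\Omega=\Omega(Q)>0$. One can construct from $Q$ a colored graph $F$ on $2n$ vertices, none of them isolated, such that
\begin{equation}\label{eq:colored}
M(G,F)\le\Omega\,e(G)^n\quad\text{for every }G,\qquad\lim_{m\to\infty}\frac{M(m,F)}{m^n}=\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ have palette $[q]$ and $\ell$ inequalities. Add $K=(\ell+1)(2qn)^n$ new colors, called \emph{test colors}. By Lemma~\ref{lem:discrete}, we have $\Omega K\ge2^n\ell$. For each variable $X_v$, the graph $F$ has two vertices $v^+$ and $v^-$, joined in all the colors of $\sigma(v)$. For each inequality $\epsilon X_u+\epsilon'X_v<0$, the vertices $u^\epsilon$ and $v^{\epsilon'}$ are joined in all the test colors.

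Let $G$ be a colored graph with $e(G)=m$. Let $E$ be the set of pairs with at least one color in $[q]$, and let $\Gamma$ be the set of pairs with all the test colors. If $m_1=\sum_{c\le q}e(G_c)$, then $m_1+K|\Gamma|\le m$. Take $\chi$ from Lemma~\ref{lem:ordering}, and put $I_c=\{|\chi(a,b)|:ab\in E(G_c)\}$ for $c\in[q]$. Thus $\|\cI\|=m_1$.

An embedding $\phi$ of $F$ is determined by the numbers $X_v=\chi(\phi(v^+),\phi(v^-))$, which satisfy $|X_v|\in I_c$ for $c\in\sigma(v)$. By Lemma~\ref{lem:discrete}, at most $\Omega m_1^n$ embeddings give a solution of $Q$. Suppose instead that an inequality $\epsilon X_u+\epsilon'X_v<0$ fails. The arcs
\[
(\phi(u^\epsilon),\phi(u^{-\epsilon}))\qquad\text{and}\qquad(\phi(v^{\epsilon'}),\phi(v^{-\epsilon'}))
\]
are linked and have values $\epsilon X_u$ and $\epsilon'X_v$. They therefore form one of the pairs counted in Lemma~\ref{lem:ordering}. It follows that
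\[
M(G,F)\le\Omega m_1^n+\ell\cdot4|\Gamma||E|\cdot(2|E|)^{n-2}\le\Omega m^{n-1}(m_1+K|\Gamma|)\le\Omega m^n .
\]

For the lower bound, fix any tuple $\cI$ with $\|\cI\|>0$ and an integer $B$ larger than all its elements. For a large integer $s$, take disjoint vertex classes $U_x$ of size $s^{B+x}$, indexed by the integers $x$ with $0<|x|<B$. Join $U_x$ completely to $U_{-x}$ in color $c$ whenever $x\in I_c$. Whenever $x+x'<0$, join every two distinct vertices of $U_x$ and $U_{x'}$ in all the test colors; this includes the case $x=x'$. The test colors account for $O(s^{2B-1})$ edges, so the total number of edges is $(\|\cI\|+O(1/s))s^{2B}$.

Let $X$ be a solution over $\cI$. Every injection that sends each $v^+$ into $U_{X_v}$ and each $v^-$ into $U_{-X_v}$ is an embedding of $F$. There are $(1-O(1/s))s^{2Bn}$ such injections, and different solutions give different injections. Since $((s+1)/s)^{2B}\to1$ and $M(m,F)$ is nondecreasing in $m$, we obtain
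\[
\liminf_{m\to\infty}\frac{M(m,F)}{m^n}\ge\frac{Z(Q,\cI)}{\|\cI\|^n}.
\]
Lemma~\ref{lem:discrete} completes the proof.
\end{proof}

\subsection{From Colored Graphs to Hypergraphs}

We represent each color by the link of a vertex, called a hub; links of distinguished vertices also serve as relations in~\cite{LL}. To keep the hubs in place, we put them in a frame graph and extend every edge of the frame in many ways. Cox and Martin~\cite{CM} observed, for edge blow-ups in planar graphs, that many such extensions concentrate the optimum on one copy of the frame. Here we must also ensure that the edges representing colors do not create further copies of it.

\begin{proposition}\label{prop:hubs}
Let $r\ge3$. Let $F$ be a $q$-colored graph with no isolated vertex that satisfies \eqref{eq:colored} for an integer $n\ge1$ and some $\Omega>0$. From $r$, $F$ and $n$ one can compute a connected $r$-graph $H$ and a rational $c>0$ such that $\lambda_r(H)=c\,\Omega$.
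\end{proposition}

\begin{proof}
The frame $R$ consists of a clique on $u_1,\ldots,u_{q+3}$ and hubs $h_1,\ldots,h_q$, where $h_j$ is adjacent to exactly $u_1,\ldots,u_{j+1}$. The hubs form an independent set, and every edge of $R$ lies in a triangle. The hub $h_j$ is the only vertex of degree $j+1$, so every automorphism of $R$ fixes every hub. Let $A$ be a set of $r-3$ further vertices, and put $U=A\cup V(R)$ and $b=e(R)$. A \emph{symmetry} is a permutation of $U$ that preserves $A$ and restricts to an automorphism of $R$. There are $g=(r-3)!\,|\Aut(R)|$ symmetries.

For an integer $N\ge2$, put $\rho=bN+n$ and $C_N=(3\rho)^n(b\,r!)^b$. Since $C_N$ is a polynomial in $N$, we can choose $N$ so that
\begin{equation}\label{eq:choice-N}
3b\,C_N\Bigl(1-\frac1{8b}\Bigr)^{N-2}\le1 .
\end{equation}
The vertex set of $H$ is the disjoint union of $U$, $V(F)$ and $\{z_{e,i}:e\in E(R),\,i\in[N]\}$. Its edges are
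\[
A\cup e\cup\{z_{e,i}\}\quad(e\in E(R),\ i\in[N]),\qquad A\cup\{h_j,v,v'\}\quad(j\in[q],\ vv'\in E(F_j)).
\]
This is a connected $r$-graph. Put
\[
\Phi_0=\frac{N^{bN}n^n}{\rho^\rho}=\max\Bigl\{y^n\prod_{e\in E(R)}x_e^N:\ x_e,y\ge0,\ y+\sum_ex_e\le1\Bigr\}.
\]
We show that the maximum number of embeddings of $H$ into an $m$-edge $r$-graph is $(g\Phi_0\Omega+o(1))m^\rho$. By Theorem~\ref{thm:limit}, this gives $\rho^*(H)=\rho$ and proves the proposition with $c=g\Phi_0/|\Aut(H)|$.

For the lower bound, start with the set $U$. For each $e\in E(R)$, add $\lfloor Nm/\rho\rfloor$ edges $A\cup e\cup\{z\}$, each with its own new vertex $z$. On further new vertices, take a colored graph attaining $M(\lfloor nm/\rho\rfloor,F)$, and add the edge $A\cup\{h_j,v,v'\}$ for each pair $vv'$ of color $j$. Add disjoint edges to bring the total to $m$. Every symmetry extends to at least $(\Phi_0\Omega-o(1))m^\rho$ embeddings of $H$.

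For the upper bound, let $G$ be an $r$-graph with $m\ge24b|U|$ edges, and consider an injection $\psi:U\to V(G)$. For $e\in E(R)$, let $x_e(\psi)$ be the proportion of edges of $G$ whose intersection with $\psi(U)$ is $\psi(A\cup e)$. Let $y(\psi)$ be the proportion whose intersection with $\psi(U)$ is $\psi(A\cup\{h_j\})$ for some $j$. We call the edges of these kinds \emph{useful for $\psi$}. The kinds are disjoint, so $y(\psi)+\sum_ex_e(\psi)\le1$. Define
\[
\Phi(\psi)=y(\psi)^n\prod_ex_e(\psi)^N,\qquad\Pi(\psi)=\prod_e\bigl(b\,x_e(\psi)\bigr).
\]
The edges counted by $y(\psi)$ define a $q$-colored graph on $V(G)\setminus\psi(U)$ with $y(\psi)m$ edges. By \eqref{eq:colored}, at most $\Omega\Phi(\psi)m^\rho$ embeddings of $H$ extend $\psi$. It therefore suffices to prove that
\begin{equation}\label{eq:hub-goal}
\sum_\psi\Phi(\psi)\le\Bigl(g+\frac{|U|}m\Bigr)\Phi_0 .
\end{equation}

The sets $A\cup e$ cover $U$. Hence an injection $\psi$, together with one edge of $G$ containing each $\psi(A\cup e)$, is determined by a list of $b$ ordered edges of $G$. This gives $\sum_\psi\Pi(\psi)\le(b\,r!)^b$. We also have
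\[
\Phi(\psi)\le b^{-bN}\Pi(\psi)^N,\qquad\Phi_0=b^{-bN}\Bigl(1+\frac n{bN}\Bigr)^{-bN}\Bigl(\frac n\rho\Bigr)^n\ge b^{-bN}(3\rho)^{-n}.
\]
Thus, for every $\theta\ge0$,
\begin{equation}\label{eq:small-maps}
\sum_{\psi:\ \Pi(\psi)\le\theta}\Phi(\psi)\le C_N\theta^{N-1}\Phi_0 .
\end{equation}
If $\Pi(\psi)\le1-1/(8b)$ for every $\psi$, then \eqref{eq:hub-goal} follows from \eqref{eq:choice-N} and \eqref{eq:small-maps}.

Otherwise fix $\psi_0$ with $\Pi(\psi_0)>1-1/(8b)$, and identify $U$ with its image under $\psi_0$. Let $\varepsilon m$ be the number of edges that are not useful for $\psi_0$. Since $\Pi(\psi_0)\le(1-\varepsilon)^b$, we have $\varepsilon<1/(8b)$. Each of the $g$ symmetries $\psi$ satisfies
\begin{equation}\label{eq:main-maps}
\Phi(\psi)=\Phi(\psi_0)\le(1-\varepsilon)^\rho\Phi_0\le(1-\varepsilon)\Phi_0 .
\end{equation}

We claim that every other injection $\psi$ has $x_e(\psi)\le\varepsilon+|U|/m$ for some $e\in E(R)$. Suppose that this inequality fails for every $e$. Then each $(r-1)$-set $\psi(A\cup e)$ lies in more than $|U|$ edges that are useful for $\psi_0$. In one of these edges the remaining vertex lies outside $U$. By the definition of useful edges, $\psi(A\cup e)=A\cup e'$, where $e'$ is either an edge of $R$ or a pair consisting of a hub and a vertex outside $U$. Since $R$ has two disjoint edges,
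\[
A\subseteq\bigcap_{e\in E(R)}\psi(A\cup e)=\psi(A),
\]
and so $\psi(A)=A$. Consequently $\psi$ embeds $R$ into the graph obtained from $R$ by joining all hubs to all vertices outside $U$. The hubs are independent, so none of the added edges lies in a triangle of this graph. Every edge of $R$ lies in a triangle, and hence $\psi$ maps $E(R)$ into $E(R)$. Thus $\psi$ is a symmetry, which proves the claim.

Put $\theta=3b(\varepsilon+|U|/m)$, so that $\theta\le1/2$. The product of any $b-1$ of the factors in $\Pi(\psi)$ is at most $(b/(b-1))^{b-1}<3$. By the claim, $\Pi(\psi)\le\theta$ whenever $\psi$ is not a symmetry. Combining \eqref{eq:choice-N}, \eqref{eq:small-maps} and \eqref{eq:main-maps}, we obtain
\[
\sum_\psi\Phi(\psi)\le g(1-\varepsilon)\Phi_0+\Bigl(\varepsilon+\frac{|U|}m\Bigr)\Phi_0 ,
\]
which implies \eqref{eq:hub-goal}.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
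Word densities lie in $[0,1]$, so we can compute an integer $C$ with $f+C\ge0$. Apply Proposition~\ref{prop:order} to $f+C$, and then apply Lemma~\ref{lem:unary}. This gives an order system $Q$ with only binary inequalities, together with rationals $a'$ and $b'>0$, such that
\[
\Omega(Q)=a'+b'\opt(f)>0 .
\]
Proposition~\ref{prop:colored} turns $Q$ into a colored graph satisfying \eqref{eq:colored} with $\Omega=\Omega(Q)$. Proposition~\ref{prop:hubs} then gives a connected $r$-graph $H$ and a rational $c>0$ with $\lambda_r(H)=ca'+cb'\opt(f)$. None of the constructions uses the value of $\opt(f)$, so the whole procedure is effective.
\end{proof}

\section{Proofs of Theorems~\ref{thm:undecidable} and~\ref{thm:values} and Corollary~\ref{cor:colored}}\label{sec:applications}

In this section we describe a tuple $\mu$ by its distribution functions. Integrals without limits are taken over $\mathbb R$. By Lemma~\ref{lem:calculus}(i), an integral $\int g\,d\gamma_c$ is a word polynomial whenever $g$ is a polynomial in running statistics with word polynomials as coefficients. We use this without further comment.

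\subsection{Prescribed Values}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For the first assertion, by Theorem~\ref{thm:transfer}, it suffices to find a word polynomial whose supremum is a positive rational multiple of $\xi$. We use two letters, with distribution functions $\tau$ and $\gamma$.

Let $R(t)$ be $1+t^2$ or $1+t$, and put $u=1-\gamma$. Then
\[
f:=\int\bigl(2u-R(\tau)u^2\bigr)d\tau=\int_0^1\frac{dt}{R(t)}-\int R(\tau)\Bigl(u-\frac1{R(\tau)}\Bigr)^2d\tau .
\]
The last integral vanishes if $\tau(s)=s$ and $\gamma(s)=1-1/R(s)$ on $[0,1]$, and $\gamma$ rises linearly to $1$ on $[1,2]$. Thus $\opt(f)$ is $\pi/4$ or $\log2$, respectively.

Next let $\xi$ be real algebraic with minimal polynomial $P$. Choose $R\in\mathbb Q[x]$ with $R(\xi)P'(\xi)=1$, and put $g=x-RP-CP^2$ for a large integer $C$. Then $g(\xi)=\xi$, $g'(\xi)=0$ and $g''(\xi)<0$. Hence $\xi$ is the maximum of $g$ on some interval $[x_1,x_2]$ with rational endpoints. The word polynomial $g(x_1+(x_2-x_1)t(12,\mu))$ has supremum $\xi$.

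Finally, let $\theta=\sqrt p$ and $U(s)=\int_{-\infty}^s\gamma\,d\tau$. Define
\[
f=2U(\infty)-\int(\gamma^2+pU^2)\,d\tau,\qquad\varphi(t)=\frac{\sinh\theta t}{\theta\cosh\theta}.
\]
We have $\varphi(0)=0$, $\varphi'(1)=1$ and $\varphi''=p\varphi$. Differentiating $\varphi'(\tau)U$ and $\varphi'(\tau)\varphi(\tau)$ gives
\[
U(\infty)=\int\bigl(\varphi'(\tau)\gamma+p\,\varphi(\tau)U\bigr)d\tau,\qquad\varphi(1)=\int\bigl(\varphi'(\tau)^2+p\,\varphi(\tau)^2\bigr)d\tau .
\]
Therefore
\[
f=\varphi(1)-\int\Bigl((\gamma-\varphi'(\tau))^2+p\,(U-\varphi(\tau))^2\Bigr)d\tau .
\]
The integral vanishes if $\tau(s)=s$ and $\gamma(s)=\varphi'(s)$ on $[0,1]$, and $\gamma$ rises linearly from $0$ to $\varphi'(0)$ on $[-1,0]$. Thus $\opt(f)=\varphi(1)=\tanh(\theta)/\theta$.

The square roots of the primes are linearly independent over $\mathbb Q$. By the Lindemann--Weierstrass theorem (see~\cite{Baker}), the numbers $\exp(2\sqrt p)$ are algebraically independent. Each of them is a rational function, with algebraic coefficients, of the corresponding constant $a+b\tanh(\sqrt p)/\sqrt p$. These constants are therefore algebraically independent as well.
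\end{proof}

\subsection{Winding Numbers and Diophantine Equations}

Like Hatami and Norine~\cite{HN}, we reduce from Hilbert's tenth problem. By the theorem of Matiyasevich~\cite{Mat}, no algorithm decides whether a polynomial with integer coefficients has an integer zero. In our reduction the integers are the winding numbers of closed curves that stay near a small circle.

\begin{lemma}\label{lem:diophantine}
From a nonconstant polynomial $P\in\mathbb Z[x_1,\ldots,x_l]$ one can compute a word polynomial $f$ such that $\opt(f)>0$ if $P$ has a zero in $\mathbb Z^l$, and $\opt(f)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $P$, and let $\widehat P(x_0,\ldots,x_l)=x_0^dP(x_1/x_0,\ldots,x_l/x_0)$. Compute an integer $L\ge1$ that is a Lipschitz constant for $\widehat P$ on $[-13,13]^{l+1}$ in the maximum norm, and put $\varepsilon=1/(9L)$.

The letters $1$ and $2$ serve only to define $h=t(12,\mu)\in[0,1]$. For each $0\le j\le l$, take four further letters with distribution functions $\gamma_{j,1},\ldots,\gamma_{j,4}$, and let $\nu_j$ be the sum of these four functions. Define
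\[
z_j=h+(\gamma_{j,1}-\gamma_{j,2})+\mathrm i\,(\gamma_{j,3}-\gamma_{j,4}),\qquad g_j=|z_j|^2-h^2,\qquad a_j=\int\operatorname{Im}(\overline{z_j}\,dz_j).
\]
Thus $z_j$ is a closed curve in $\mathbb C$ based at $h$. It satisfies $|z_j|\le3$, and $|z_j'|\le\nu_j'$ almost everywhere. In particular, its length is at most $4$ and $|a_j|\le12$. Since $|g_j'|\le6\nu_j'$ and $g_j(-\infty)=0$, integrating $(g_j^3)'$ gives
\begin{equation}\label{eq:sup-bound}
\sup_s|g_j(s)|^3\le18\int g_j^2\,d\nu_j .
\end{equation}
Put $\zeta=\varepsilon h^{2d+1}$, and define the word polynomial
\[
f=\zeta^3\bigl(h^4-(a_0-6h^2)^2\bigr)-18\sum_{j=0}^l\int g_j^2\,d\nu_j-\widehat P(a_0,\ldots,a_l)^2 .
\]
If $h=0$ and all the $\gamma_{j,i}$ coincide, then $f=0$. Hence $\opt(f)\ge0$.

Suppose that $P(n_1,\ldots,n_l)=0$ for integers $n_j$, and put $n_0=1$. Choose $h>0$ with $\pi|n_j|h\le1$ for every $j$. On $[0,1]$, let $\gamma_{j,1}$ and $\gamma_{j,2}$ be $s\pm\frac h2(\cos2\pi n_js-1)$, and let $\gamma_{j,3}$ and $\gamma_{j,4}$ be $s\pm\frac h2\sin2\pi n_js$. These functions are nondecreasing and run from $0$ to $1$, and $z_j(s)=h\exp(2\pi\mathrm in_js)$. Thus $g_j=0$, $a_j=2\pi n_jh^2$ and $\widehat P(a_0,\ldots,a_l)=0$. Since $|2\pi-6|<1$, we have $f>0$.

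Conversely, suppose that $f(\mu)>0$. The first term of $f$ is then positive, so $h>0$ and $5h^2<a_0<7h^2$. This term is at most $\zeta^3$. By \eqref{eq:sup-bound}, we obtain
\[
\sup_s|g_j(s)|\le\zeta\quad(0\le j\le l),\qquad|\widehat P(a_0,\ldots,a_l)|\le\zeta .
\]
As $\zeta\le h^2/9$, we have $|z_j|\ge h/2$ everywhere. Let $n_j\in\mathbb Z$ be the winding number of $z_j$ about the origin, so that $2\pi n_j=\int|z_j|^{-2}\operatorname{Im}(\overline{z_j}\,dz_j)$. Then
\[
|a_j-2\pi n_jh^2|=\left|\int\frac{g_j}{|z_j|^2}\operatorname{Im}(\overline{z_j}\,dz_j)\right|\le\frac{8\zeta}h=8\varepsilon h^{2d}\le h^2 .
\]
It follows that $4<2\pi n_0<8$, so $n_0=1$. All the numbers $a_j$ and $2\pi n_jh^2$ lie in $[-13,13]$, and hence
\[
(2\pi h^2)^d|P(n_1,\ldots,n_l)|=|\widehat P(2\pi n_0h^2,\ldots,2\pi n_lh^2)|\le\zeta+8L\varepsilon h^{2d}\le h^{2d}.
\]
The integer $P(n_1,\ldots,n_l)$ has absolute value less than $1$, so it is zero.
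\end{proof}

\subsection{Differential Equations and Theorem~\ref{thm:undecidable}}

In Lemma~\ref{lem:diophantine} the bound $\opt(f)\ge0$ is known, and its sharpness is undecidable. For statement (iii) of Theorem~\ref{thm:undecidable} we need the opposite situation. We use the following refinement of a theorem of Richardson~\cite{Richardson}. Let $\mathcal R$ be the ring of functions on $\mathbb R$ generated by the integers, the function $x$, and the functions $\sin x^n$ and $\sin(x\sin x^n)$ for $n\ge1$.

\begin{lemma}[Laczkovich~{\cite{Lac}}]\label{lem:laczkovich}
No algorithm decides, given an expression for a function $g\in\mathcal R$, whether $g$ takes a positive value.
\end{lemma}

The sign of $g$ can be tested through the monotonicity of a solution of a polynomial differential equation.

\begin{lemma}\label{lem:ode}
From an expression for $g\in\mathcal R$ one can compute a word polynomial $f\le0$ such that $\opt(f)=0$ if and only if $g\le0$ on $[0,\infty)$.
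\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_l$ list the sines and cosines of $x^n$ and of $x\sin x^n$, for all $n$ up to the largest one occurring in the expression. Then $|y_j|\le1$ and $y_j(0)\in\{0,1\}$. The function $g$ and all the derivatives $y_j'$ are integer polynomials in $x,y_1,\ldots,y_l$. Choose $D\ge2$ so that these polynomials have degree at most $D-2$ in $x$.

Substitute $x=t/(1-t)$ for $t\in[0,1)$, and put $u_j(t)=(1-t)^Dy_j(x)$. Then
\[
u_j'(t)=-D(1-t)^{D-1}y_j(x)+(1-t)^{D-2}y_j'(x).
\]
We can therefore compute an integer $C\ge1$ that bounds $|(1-t)^Dg(x)|$ and every $|u_j'(t)|$. Define
\[
v_0(t)=-\frac1C\int_0^t(1-s)^Dg\Bigl(\frac s{1-s}\Bigr)ds,\qquad v_j(t)=\frac{u_j(t)-u_j(0)+Ct}{2C}\quad(j\in[l]).
\]
These functions vanish at $0$ and extend to $1$-Lipschitz functions on $[0,1]$. The functions $v_1,\ldots,v_l$ are nondecreasing, and $v_0$ is nondecreasing exactly when $g\le0$ on $[0,\infty)$. Since $y_j(x)=(1-t)^{-D}(2Cv_j(t)-Ct+y_j(0))$, we can compute an integer $E\ge1$ and polynomials $P_j$ with rational coefficients such that $v=(v_0,\ldots,v_l)$ satisfies
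\begin{equation}\label{eq:ode}
(1-t)^Ev_j'(t)=P_j(t,v(t))\qquad(0\le t<1,\ 0\le j\le l).
\end{equation}

Take $l+2$ letters with distribution functions $\tau,\gamma_0,\ldots,\gamma_l$. Write $\nu$ for their sum and $\gamma=(\gamma_0,\ldots,\gamma_l)$. Define
\[
G_j(s)=\int_{-\infty}^s(1-\tau)^E\,d\gamma_j-\int_{-\infty}^sP_j(\tau,\gamma)\,d\tau,\qquad f=-\sum_{j=0}^l\int G_j^2\,d\nu .
\]
If $g\le0$ on $[0,\infty)$, take $\tau(s)=s$ and $\gamma=v$ on $[0,1]$, and let each $\gamma_j$ rise linearly from $v_j(1)$ to $1$ on $[1,2]$. Then every $G_j$ vanishes identically, so $f=0$.

Conversely, suppose that $\opt(f)=0$. There is a constant $C_0$, independent of $\mu$, such that $|G_j'|\le C_0\nu'$ almost everywhere. As in \eqref{eq:sup-bound}, the number $\zeta=\max_j\sup_s|G_j(s)|$ satisfies $\zeta^3\le3C_0|f(\mu)|$. We may thus choose $\mu$ with $\zeta$ arbitrarily small. Fix $0<t_0<1$. For every $s$ with $\tau(s)\le t_0$, equation \eqref{eq:ode} gives
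\[
\gamma_j(s)-v_j(\tau(s))=\int_{-\infty}^s\frac{dG_j}{(1-\tau)^E}+\int_{-\infty}^s\frac{P_j(\tau,\gamma)-P_j(\tau,v(\tau))}{(1-\tau)^E}\,d\tau .
\]
Integration by parts bounds the first integral in absolute value by $2\zeta(1-t_0)^{-E}$. The polynomials $P_j$ are Lipschitz on $[-1,1]^{l+2}$. Hence $\Delta(s)=\max_j|\gamma_j(s)-v_j(\tau(s))|$ satisfies
\[
\Delta(s)\le C_1\zeta+C_1\int_{-\infty}^s\Delta\,d\tau
\]
whenever $\tau(s)\le t_0$, where $C_1$ depends on $t_0$ but not on $\mu$. Gronwall's inequality gives $\Delta(s)\le C_1\exp(C_1)\zeta$ for these $s$.

The functions $\gamma_0$ and $\tau$ are nondecreasing, and $\tau$ takes every value in $[0,1]$. Therefore
\[
v_0(t)\le v_0(t')+2C_1\exp(C_1)\zeta\qquad(0\le t<t'\le t_0).
\]
Letting $\zeta\to0$ and then $t_0\to1$, we conclude that $v_0$ is nondecreasing. Thus $g\le0$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
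Given a nonconstant integer polynomial $P$, let $f$ be supplied by Lemma~\ref{lem:diophantine}, and let $H$, $a$ and $b$ be supplied by Theorem~\ref{thm:transfer}. Then $\lambda_r(H)>a$ if $P$ has an integer zero, and $\lambda_r(H)=a$ otherwise. Matiyasevich's theorem shows that (i) and (ii) are undecidable.

For (iii), apply Theorem~\ref{thm:transfer} to the word polynomial of Lemma~\ref{lem:ode}. The resulting $H$ and $a$ satisfy $\lambda_r(H)\ge a$ exactly when $g\le0$ on $[0,\infty)$. Each generator of $\mathcal R$ is even or odd, so we can also compute an expression for $g(-x)$ in $\mathcal R$. Two calls to an algorithm for (iii) would then decide whether $g$ takes a positive value, contrary to Lemma~\ref{lem:laczkovich}.

For (iv) and (v), return to the polynomial $f$ of Lemma~\ref{lem:diophantine}, and put $\theta=\opt(f)\ge0$. By the proof of Theorem~\ref{thm:values}, there are an integer $C\ge0$ and a word polynomial $f_1\ge0$ with $\opt(f_1)=C+\pi/4$. Let $f$ and $f_1$ use disjoint sets of letters. Then $\opt(ff_1)=\theta(C+\pi/4)$. Apply Theorem~\ref{thm:transfer} to both $f$ and $ff_1$. If $\theta=0$, both resulting constants are rational. If $\theta>0$, at least one is transcendental. Hence two calls to an algorithm for (iv), or for (v), would decide whether $P$ has an integer zero.
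\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:colored}]
Take $f$ from Lemma~\ref{lem:diophantine}, and follow the proof of Theorem~\ref{thm:transfer} as far as the colored graph $F$. By \eqref{eq:colored}, the inequality $M(G,F)\le a'e(G)^n$ holds for every $G$ exactly when $a'+b'\opt(f)\le a'$. This happens exactly when $P$ has no integer zero.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Kuang, Sun, Wang and Zeng~\cite[Problem~5.3]{KSWZ} ask for which $H$ the blow-ups of a single finite $r$-graph, called a template, are asymptotically extremal. For a template $T$, let $c_H(T)$ be the limit of the maximum number of embeddings of $H$, divided by $m^{\rho^*(H)}$, over complete blow-ups of $T$ with nonempty classes and at most $m$ edges. There is an arithmetic obstruction to the optimality of a template.

\begin{proposition}\label{prop:algebraic}
The number $c_H(T)$ is algebraic for every finite template $T$. Consequently, if $\lambda_r(H)$ is transcendental, then $c_H(T)<|\Aut(H)|\lambda_r(H)$ for every $T$.
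\end{proposition}

\begin{proof}
By~\cite[Proposition~3.1]{KSWZ}, the limit exists and is the largest of finitely many suprema of the form
\[
c=\sup\{\Phi(b,s):B(b,s)\le1\}.
\]
Here $b$ ranges over vectors of positive integers and $s$ over vectors of positive reals. The function $B$ is a sum of monomials, and $\Phi$ is a sum of products of falling factorials of the $b_i$ and powers of the $s_i$.

Take a sequence of feasible points whose values tend to $c$ and along which each $b_i$ is constant or tends to infinity. For a real number $x$, let $c(x)$ be the supremum obtained by freezing the constant coordinates of $b$ and allowing the others to be arbitrary reals at least $x$. Then $c(x)\ge c$. For large $x$, rounding these coordinates down preserves feasibility and multiplies each term of $\Phi$ by $1-O(1/x)$. Hence $c(x)\to c$ as $x\to\infty$. This defines $c$ by a first-order formula without parameters in the ordered field of real numbers. By quantifier elimination~\cite{Tarski}, $c$ is algebraic.
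\end{proof}

Only our last reduction, which removes the colors, uses a third vertex in each edge. For uncolored graphs, the exponents $0$, $1/2$ and $1$ suffice for the sizes of the vertex classes~\cite[Corollary~1.3]{KSWZ}, so our comparison of growth rates is not available. If a finite core is always optimal in that formula, as asked in~\cite[Problem~5.2]{KSWZ}, then every $\lambda_2(H)$ is algebraic.

\begin{problem}\label{prob:graphs}
Is $\lambda_2(H)$ algebraic for every graph $H$ with no isolated vertex? Is there an algorithm that decides whether $\lambda_2(H)\le a$ for a given rational $a$?
\end{problem}

The hypergraphs in Theorem~\ref{thm:transfer} are large, and their frames contain pairs of vertices that lie in many edges. It would be interesting to know whether this feature is needed. Recall that a hypergraph is \emph{linear} if any two of its edges share at most one vertex.

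\begin{problem}\label{prob:linear}
Do Theorems~\ref{thm:undecidable} and~\ref{thm:values} remain true for linear $3$-graphs?
\end{problem}

\end{document}
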